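\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fin}{\mathrm{end}}
\title{Optimal Two-Choice Online Matching with Increasing Edge Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the optimal competitive ratio of edge-weighted online
bipartite matching with free disposal when every arrival has at most two
neighbors and the weights at each offline vertex do not decrease over
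time. The ratio is $\gamma=0.71777\ldots$, the same as without weights.
Capacities are one, and the graph may contain arbitrary cycles. The
result also holds without the monotonicity assumption when the weights
are powers of four. It does not settle the case of unbounded degree.

The main difficulty is that correlations created by cheap arrivals can
later hurt expensive ones. Our algorithm removes these correlations by
redrawing random ranks and by giving up some of its expected future
gain. We pay for both operations with a retroactive primal--dual
analysis, which lowers the dual variables of past arrivals once their
neighbors have been used again. The proof needs no computer assistance.
\end{abstract}

\section{Introduction}\label{sec:intro}

Do edge weights make online matching harder? Karp, Vazirani, and
Vazirani~\cite{KVV90} showed that the optimal competitive ratio without
weights is $1-1/e$, and weights on the offline vertices do not change
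it~\cite{AGKM11}. For edge weights the standard model is free disposal,
in which an offline vertex can be assigned repeatedly and is credited
with its best edge. Fractional algorithms again achieve
$1-1/e$~\cite{FKMMP09,DHKMY16}.

For integral algorithms a gap remains. Fahrbach, Huang, Tao, and
Zadimoghaddam~\cite{FHTZ22} were the first to exceed $1/2$, using online
correlated selection (OCS). After improvements
in~\cite{GHHNYZ21,BC21}, Farhadi and Hajiaghayi~\cite{FH26} and Huang,
Patton, Yang, and Zhao~\cite{HPYZ26} reached $0.556$. The arXiv listing
of~\cite{FH26} now announces a ratio of $0.6$.

The question already arises when each arrival has two neighbors, which
is the selection problem behind the original OCS. Without weights, the
optimal integral ratio on such \emph{two-choice} inputs
is~\cite{BCH25}
\begin{equation}\label{eq:gamma}
 \gamma=1-\kappa=0.71777\ldots,\qquad
 \kappa=\sum_{k\ge1}2^{1-k-2^k}=0.28222\ldots.
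\end{equation}
An unweighted algorithm only needs to know which vertices are free, and
it can keep these events negatively correlated. A weighted algorithm
also prefers a neighbor that holds a small weight to one that holds a
large weight. The outcome of a cheap arrival then influences later,
more expensive arrivals on both sides of it. Two distant vertices can
become positively correlated at a high weight, and the input can join
them by a new arrival that closes a cycle.

We show that, for increasing weights, this effect can be eliminated
without any loss in the competitive ratio.

\subsection{Our results}

Arrivals are numbered $t=1,2,\ldots$. Arrival $t$ reveals its offline
neighbors $v$ and the weights $w_{vt}\ge0$, and it is immediately
assigned to at most one of them. The value $\ALG$ is the sum, over
offline vertices, of the largest weight assigned to the vertex. We
write $\OPT$ for the maximum weight of a matching. The input is finite
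and does not depend on the coins of the algorithm.

Call an edge a \emph{record} if it is at least as heavy as every earlier
edge at its offline endpoint. Call it \emph{light} if its weight is at
most $\kappa$ times that of some earlier edge at this endpoint.

\begin{theorem}\label{thm:main}
There is a randomized online algorithm with the following guarantee. If
every arrival has at most two record edges, then
\[
 \E[\ALG]\ge\gamma\sum_{(v,t)\in M}w_{vt}
\]
for every matching $M$ that consists of record edges and light edges.
\end{theorem}

\begin{corollary}\label{cor:optimal}
The optimal competitive ratio on two-choice inputs is exactly $\gamma$
under either of the following assumptions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the weights at each offline vertex are nondecreasing in arrival
order;
\item all weights are integer powers of four, in any order.
\end{enumerate}
\end{corollary}

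In case~(i) every edge is a record. In case~(ii) every edge is a record
or light, because $1/4<\kappa$. Both classes contain the unweighted
inputs, for which Appendix~\ref{sec:tight} recalls the upper bound.
Case~(i) includes vertex weights, and it allows every edge to displace
its predecessor, so that free disposal is used throughout.

The proof has two parts. Section~\ref{sec:selection} constructs a
selection rule for two vertices with independent random ranks. The rule
meets the primal--dual budget for the ratio $\gamma$. It also raises the
dual variable of \emph{both} vertices by a fixed fraction of what they
still lack, however unequal the two vertices are.
Sections~\ref{sec:algorithm} and~\ref{sec:analysis} use this guaranteed
progress to pay for restoring independence on a general graph.

\paragraph{Scope.}
We fall short of the main open problem, which asks whether $1-1/e$ is
attainable for unbounded degree, and we do not improve the known ratio
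for that problem. Even for two choices, Theorem~\ref{thm:main} does not
cover edges that are neither records nor light. Our result concerns
competitive ratios. Each step of the algorithm solves a
finite-dimensional problem over the reals, and we do not analyze its
running time.

\subsection{Related work}

\paragraph{Two-choice algorithms.}
Gao, He, Huang, Nie, Yuan, and Zhong~\cite{GHHNYZ21} gave a selection
procedure that misses an element in $k$ rounds with probability at most
$2^{1-2^k}$, and they showed that this is optimal. These probabilities
produce the series in~\eqref{eq:gamma}. Buchbinder, Naor, and
Wajc~\cite{BNW23} round a family of two-choice fractional algorithms
without loss, for unweighted and vertex-weighted matching. Bhangale,
Chakraborty, and Harsha~\cite{BCH25} determined the unweighted optimum
$\gamma$ for degree two. The idea of letting only one later round use
the randomness of a given round comes from the sender and receiver
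rounds of~\cite{FHTZ22} and the forests of~\cite{GHHNYZ21}. Those
constructions lose a constant fraction of the useful correlations. We
keep the correlation for the first neighbor that returns and charge the
loss of the other neighbor to the dual.

\paragraph{Primal--dual analysis.}
We decompose weights into thresholds as in~\cite{DHKMY16,FHTZ22}. As
in~\cite{FH26,HPYZ26}, the dual credit of a threshold is a linear
function of the joint law of the selection state and the event that the
threshold is uncovered. In those analyses the dual variable of an
arrival is final once it is set, whereas we revise it at the end.
Lemma~\ref{lem:feasible} verifies a two-bidder feasibility condition of
the kind studied by Border~\cite{Border91}.

\section{Overview of the Proof}\label{sec:overview}

\paragraph{Layers and ranks.}
Each increase of the weight at an offline vertex $v$ creates a
\emph{layer} of thresholds, which stays uncovered until $v$ next wins an
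arrival. The vertex carries a uniform rank $u_v\in[0,1]$. In the
simplest case, a layer of width $m$ is uncovered exactly when
$u_v\le a$, for some level $a$. We give this layer a \emph{deficit}
$mD(a)$, where $D$ is an explicit concave function with $D(1)=\gamma$.
If $w_v$ is the current weight at $v$ and $\Delta_v$ is the total
deficit of its layers, the dual variable of $v$ is
$\alpha_v=\gamma w_v-\Delta_v$.

\paragraph{The race.}
An arrival compares the ranks of its two neighbors and goes to one of
them. We choose the comparison so that both neighbors end with the same
deficit $\beta_t$, which becomes the dual variable of the arrival. The
expected gain pays for $\beta_t$ and for the two dual increases.
Moreover, each deficit shrinks by at least a $\kappa$ fraction.

\paragraph{Restoring independence.}
After a race, the two new ranks are correlated. The neighbor that
returns first may keep its rank. The other one \emph{restarts} with a
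fresh rank when it returns, which forfeits at most a $\kappa$ fraction
of its deficit. Its uncovered layers still depend on the old race. If it
later meets an opponent whose rank also depends on that race, we either
stop counting those layers or restart the opponent. These operations
raise dual variables and gain nothing.

\paragraph{Paying in hindsight.}
Both dual constraints of an arrival $s$ are tight just after its race.
If both neighbors later raise their dual variables by $\rho\le\beta_s$,
then $\beta_s$ can be lowered by $\rho$. The first neighbor to return
rises by at least $\kappa\beta_s$, so this refund pays for the restart
of the second. Dropping layers can cost more, but it happens only on a
cycle. We then collect further dual increases along that cycle and
transfer them back to~$s$.

\section{Selection Between Two Independent Ranks}\label{sec:selection}

\subsection{The potential}

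For $a\in[0,1]$, put
\[
 W(a)=\sum_{k\ge1}2^{1-k}\Bigl(\frac a2\Bigr)^{2^k}
     =\frac{a^2}4+\frac{a^4}{32}+\frac{a^8}{1024}+\cdots,
 \qquad D(a)=a-W(a).
\]
Then $W(1)=\kappa$ and $D(1)=\gamma$. Shifting the index of the series
gives
\begin{equation}\label{eq:functional}
 2W(a)=\frac{a^2}2+W\Bigl(\frac{a^2}2\Bigr).
\end{equation}
The functions $W$ and $W'$ are increasing and convex, and
$W'(1)=2\sum_{k\ge1}2^{-2^k}<0.64$. Hence $D$ is increasing and concave,
and
\begin{equation}\label{eq:sandwich}
 \gamma a\le D(a)\le a .
\end{equation}
We also use the numerical fact $\gamma^2>1/2$.

When a race lowers a level from $a$ to $z$, we will retain the deficit
\[
 C(a,z)=\min\{D(z),\ \gamma D(a)\}
\]
per unit of mass. For a real number $y$, call $z\in[0,a]$
\emph{$y$-admissible for $a$} if
\begin{equation}\label{eq:admissible}
 z-W(a)\le y\,C(a,z).
\end{equation}
The continuous function $z\mapsto z-yC(a,z)$ vanishes at zero. It is
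increasing when $y\le0$ and convex when $y\ge0$. The admissible values
therefore form an interval $[0,g_y(a)]$.

\subsection{The feasibility inequality}

\begin{lemma}\label{lem:feasible}
For all real $y$ and all $a,b\in[0,1]$, we have
$g_y(a)+g_{1-y}(b)\ge ab$.
\end{lemma}

\begin{proof}
We may assume $a,b>0$ and, by symmetry, $y\ge1/2$. Put $K(z)=z+W(z)$.
We have $2z=K(z)+D(z)$, and \eqref{eq:functional} says that
$2W(c)=K(c^2/2)$. Thus, for all $z,c\in[0,1]$ and all real $\eta$,
\begin{equation}\label{eq:rewrite}
 2\bigl(z-W(c)-\eta D(z)\bigr)=K(z)-K(c^2/2)-(2\eta-1)D(z).
\end{equation}
By continuity there is a $z\in(0,b^2/2]$ with
\begin{equation}\label{eq:z}
 K(b^2/2)-K(z)=(2y-1)D(z).
\end{equation}
By \eqref{eq:rewrite}, it satisfies $z-W(b)=(1-y)D(z)$. Also
$D(z)\le b/2\le\gamma^2b\le\gamma D(b)$, so $C(b,z)=D(z)$. Hence $z$ is
$(1-y)$-admissible for $b$.

Put $x=ab-z\le a$. If $x\le0$ we are done. Otherwise we show that $x$ is
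$y$-admissible for $a$, by checking \eqref{eq:admissible} for each of
the two terms in the definition of $C$.

\smallskip\noindent
\emph{The term $\gamma D(a)$.}
The equation for $z$ reads $yz+(1-y)W(z)=W(b)$. Since $1-y\le1/2$ and
$z\le b^2/2$, equation~\eqref{eq:functional} gives
$yz\ge W(b)-W(b^2/2)/2=b^2/4$. By the AM--GM inequality and
$D(a)\le\gamma$,
\[
 z\ge\frac{b^2}{4y}\ge bD(a)-yD(a)^2\ge bD(a)-y\gamma D(a).
\]
As $ab-W(a)\le bD(a)$, it follows that $x-W(a)\le y\gamma D(a)$.

\smallskip\noindent
\emph{The term $D(x)$.}
By \eqref{eq:rewrite} we need $K(x)-K(a^2/2)\le(2y-1)D(x)$. This is
clear if $x\le a^2/2$. Otherwise put
\[
 p=x-\frac{a^2}2>0,\qquad q=\frac{b^2}2-z=p+\frac{(a-b)^2}2\ge p,
 \qquad H=\frac{D}{K'}.
\]
Convexity of $K$ gives $K(x)-K(a^2/2)\le pK'(x)$. Together with
\eqref{eq:z}, it also gives $2y-1\ge q/H(z)$. It therefore suffices to
prove
\begin{equation}\label{eq:pq}
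 \frac p{H(x)}\le\frac q{H(z)}.
\end{equation}

Suppose that $x\ge z$. Since $z\le1/2$, the number $h=H(z)$ is at most
$z/(1+z/2)\le2/5$. The function $D-hK'$ is concave and vanishes at $z$.
Its value at $1$ is at least $\gamma-0.4\cdot1.64>0$. It is therefore
nonnegative at $x$. Thus $H(x)\ge H(z)$, and \eqref{eq:pq} follows from
$p\le q$.

Suppose instead that $x<z$. Both $K'(c)$ and $c/D(c)$ are nondecreasing
in $c$, so $x/H(x)\le z/H(z)$. Since $x+z=ab$, the Cauchy--Schwarz
inequality gives
\[
 \frac qz-\frac px=\frac{a^2}{2x}+\frac{b^2}{2z}-2
 \ge\frac{(a+b)^2}{2ab}-2\ge0 .
\]
Multiplying $p/x\le q/z$ by $x/H(x)\le z/H(z)$ proves \eqref{eq:pq}.
\end{proof}

\subsection{A balanced selection rule}

Let two players have independent uniform ranks $u_1,u_2\in[0,1]$. A
\emph{rule} is a measurable function of the two ranks that gives the
probability that player~$1$ wins; otherwise player~$2$ wins. Its
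\emph{losing functions} are
\[
 \ell_k(a)=\Pr[u_k\le a\text{ and player $k$ loses}]\qquad(k=1,2).
\]
A \emph{layer} is a pair $(m,a)$ with mass $m\ge0$ and level
$a\in[0,1]$. Its \emph{deficit} is $mD(a)$.

\begin{lemma}[Balanced rule]\label{lem:race}
Let $\mathcal L_1,\mathcal L_2$ be finite lists of layers with total
deficits $\Delta_1,\Delta_2$. There are a rule and a number $\beta\ge0$
such that
\begin{align}
 \sum_{(m,a)\in\mathcal L_k}m\,C(a,\ell_k(a))&=\beta
   \qquad(k=1,2),\label{eq:balance}\\
 \sum_{k=1}^2\sum_{(m,a)\in\mathcal L_k}m\bigl(a-\ell_k(a)\bigr)
   &\ge\Delta_1+\Delta_2-\beta.\label{eq:budget}
\end{align}
In particular, $\beta\le\gamma\min\{\Delta_1,\Delta_2\}$.
\end{lemma}

\begin{proof}
Call a rule \emph{$y$-valid} if $\ell_1(a)\le g_y(a)$ at every level of
$\mathcal L_1$ and $\ell_2(b)\le g_{1-y}(b)$ at every level of
$\mathcal L_2$. We first construct a $y$-valid rule for each $y$. The
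function
\[
 \phi(a)=\sup_{0\le b\le1}\bigl(ab-g_{1-y}(b)\bigr)
\]
is convex, has slopes in $[0,1]$, and vanishes at zero. Let player~$1$
lose exactly when $u_2<\phi'(u_1)$. Then $\ell_1=\phi$, which is at most
$g_y$ by Lemma~\ref{lem:feasible}. Also
\[
 \ell_2(b)=\int_0^1\bigl(b-\phi'(u)\bigr)_+\,du
   =\max_{0\le a\le1}\bigl(ab-\phi(a)\bigr)\le g_{1-y}(b).
\]

The finitely many levels cut $[0,1]^2$ into rectangles. Averaging a rule
on each rectangle does not change its losing functions at those levels.
We may therefore regard rules as points of a finite-dimensional cube.
For fixed $y$, the valid rules form a convex set. By
\eqref{eq:admissible}, the set of pairs consisting of a number $y$ and a
$y$-valid rule is closed.

Let $B_k$ be the left side of \eqref{eq:balance}, a continuous function
of the rule. Put $I=[1-1/\gamma,\,1/\gamma]$. Let $I_1$ be the set of
$y\in I$ that have a valid rule with $B_1\le B_2$, and define $I_2$ with
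the reverse inequality. By compactness these sets are closed, and they
cover $I$. At $y=1-1/\gamma$, the rule under which player~$1$ always wins
is valid, because $b-W(b)=C(b,b)/\gamma$. It has $B_1=0$, so $I_1$ is
nonempty. By symmetry, so is $I_2$.

Since $I$ is connected, some $y$ lies in both sets. On the segment
between the two corresponding rules there is a $y$-valid rule with
$B_1=B_2$. Call this common value $\beta$. Summing
\eqref{eq:admissible} over the layers gives
\[
 \sum_{k=1}^2\sum_{(m,a)\in\mathcal L_k}m\bigl(\ell_k(a)-W(a)\bigr)
 \le y\beta+(1-y)\beta=\beta .
\]
This is \eqref{eq:budget}, since $W(a)=a-D(a)$. The last assertion
follows from $C(a,z)\le\gamma D(a)$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

The algorithm ignores every edge that is not a record. If an arrival is
left with fewer than two edges, we join it to new dummy vertices by
edges of weight zero. Each arrival is now a \emph{round} with two
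distinct \emph{endpoints}, and the weights at each vertex are
nondecreasing.

\subsection{The state of an offline vertex}

A vertex $v$ stores its latest weight $w_v$, a list of layers, and a
rank $u_v$. Initially $w_v=0$ and the list is empty. Each layer remembers
the round in which it was born. Write $\Delta_v$ for the total deficit of
the list, and put
\begin{equation}\label{eq:alpha}
 \alpha_v=\gamma w_v-\Delta_v .
\end{equation}
The layers are used only for accounting and for choosing rules. Deleting
a layer does not affect the edges already assigned to $v$.

To \emph{restart} $v$, draw a fresh uniform rank and replace every layer
$(m,a)$ by $(ma,1)$, keeping its birth round. By \eqref{eq:sandwich},
this multiplies the deficit of each layer by a factor in $[\gamma,1]$.
It leaves layers of level one unchanged.

\subsection{Heirs and the forest of rounds}

The \emph{successor} $s^+$ of a round $s$ is the first later round that
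shares an endpoint with $s$, if there is one. The shared endpoint is the
\emph{heir} of $s$, and the other endpoint of $s$ is its \emph{second}.
If both endpoints are shared, we call $s^+$ a \emph{repeat}. The heir is
then the endpoint with the larger deficit after Step~1 of round $s^+$,
with ties broken by a fixed order. In every case, the heir and the
second are known by Step~2 of round $s^+$.

The algorithm adds an arc $s\to s^+$ whenever the heir of $s$ enters the
race of $s^+$ without restarting. Each round thus has at most one
outgoing arc. Let $T(r)$ be the set of rounds with a directed path to
$r$, including $r$ itself.

\subsection{Processing one round}

Round $t$ is processed as follows.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \emph{New layers.}
For each endpoint $v$, add the layer $(w_{vt}-w_v,\,1)$, born at $t$.
Then set $w_v\gets w_{vt}$.

\item \emph{Forced restarts.}
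An endpoint that is the heir of its previous round is \emph{linked} to
that round. Restart every endpoint that is not linked.

\item \emph{Separation.}
Suppose that one endpoint is linked to a round $r$. A layer of the other
endpoint $v$ is \emph{exposed} if $T(r)$ contains a round of $v$ that is
not earlier than the birth of the layer. If the opponent of $v$ is not
linked, no layer of $v$ is exposed. Let $\Delta^*_v$ be the deficit of
$v$ at the start of this step, and let $R_v$ be the part that belongs to
exposed layers.

Name the endpoints $i$ and $j$ so that $\Delta^*_i\ge\Delta^*_j$. In a
repeat, let $i$ be the heir; this is consistent with the choice of the
heir. Delete the exposed layers of $j$. If $R_i\le\kappa\Delta^*_j$,
delete the exposed layers of $i$. Otherwise restart $j$ and cancel its
link.

\item \emph{The race.}
Add an arc $r\to t$ for each remaining link to a round $r$. Apply
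Lemma~\ref{lem:race} to the two current lists, obtaining a rule and a
number $\beta_t$. Run the rule on the two ranks and assign the arrival
to the winner.

Then update each endpoint $v$, using its losing function $\ell$. If $v$
lost, set $u_v\gets\ell(u_v)$. If $v$ won, draw $u_v$ uniformly from
$(\ell(1),1]$. In both cases, replace each layer $(m,a)$ by
$(m',\ell(a))$, where $m'\in[0,m]$ satisfies
$m'D(\ell(a))=mC(a,\ell(a))$.
\end{enumerate}

No layer is exposed after Step~3, and both endpoints have deficit
$\beta_t$ after Step~4. We choose the rule as a fixed function of the two
lists. The layers, arcs, rules, and dual variables are then
deterministic functions of the input seen so far. Only the ranks and the
winners are random.

\section{A Retroactive Primal--Dual Analysis}\label{sec:analysis}

\subsection{The independence invariant}

Let $\xi_t$ consist of all the random draws made in round $t$. These
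variables are independent. By induction on $t$, the winner of $t$ and
the ranks of its endpoints just before and just after the race are
functions of $(\xi_s)_{s\in T(t)}$. Since each round has at most one
outgoing arc,
\begin{equation}\label{eq:disjoint}
 s<t\text{ and }s\notin T(t)\quad\Longrightarrow\quad
 T(s)\cap T(t)=\varnothing .
\end{equation}

\begin{lemma}\label{lem:ranks}
The two ranks that enter a race are independent and uniform. Each rank
that leaves a race is uniform.
\end{lemma}

\begin{proof}
Use induction on $t$. Each entering rank is fresh or left an earlier
race, so it is uniform. If neither is fresh, they come from distinct
rounds $r,r'$ whose arcs both point to $t$. Neither of these rounds has
a path to the other. By \eqref{eq:disjoint}, the two ranks depend on
disjoint sets of draws.

An endpoint loses with probability $\ell(1)$. Conditional on losing, its
rank has the continuous distribution function $\ell/\ell(1)$, so its new
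rank is uniform on $[0,\ell(1)]$. Conditional on winning, its new rank
is uniform on the rest of $[0,1]$.
\end{proof}

Divide the rounds of a vertex into \emph{runs}, beginning a new run at
every round in which the vertex restarts.

\begin{lemma}\label{lem:layers}
Consider a layer $(m,a)$ of an endpoint $v$ just before the race of
round $t$. Suppose it was born at round $b$ with mass $\omega$. Let $E$
be the event that $v$ lost all of its rounds that are not earlier than
$b$ and precede its current run. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every round of $v$ in $T(t)$ that is not earlier than $b$ belongs
to the current run;
\item $E$ is independent of $(\xi_s)_{s\in T(t)}$;
\item $m\le\omega\Pr[E]$, and the event that $v$ lost all of its rounds
in $[b,t)$ equals $E\cap\{u_v\le a\}$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $t$. The set $T(t)$ consists of $t$ and the sets $T(r)$
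of the remaining links. The set belonging to the opponent's link
contains no round of $v$ from $b$ onward, because the layer is not
exposed. If $v$ has a link, its run continues, and the induction
hypothesis applies to that set. This proves~(a).

The event $E$ is determined by the winners of rounds $s<t$ that lie
outside $T(t)$, by~(a). Part~(b) now follows from \eqref{eq:disjoint}.

Part~(c) is trivial if $b=t$. Otherwise let $r$ be the previous round of
$v$, with losing function $\ell$. Let $u$ and $a_0$ be the rank and the
level just before the race of $r$, and let $u'$ be the rank just after
it. The event $\{u\le a_0,\ v\text{ loses }r\}$ is contained in
$\{u'\le\ell(a_0)\}$. Both have probability $\ell(a_0)$, so they agree
almost surely. A race does not increase masses. Hence~(c) holds at $t$
if $v$ does not restart.

If $v$ restarts, the old event $E$ is replaced by
$E\cap\{u'\le\ell(a_0)\}$. By~(b) at round $r$ and
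Lemma~\ref{lem:ranks}, this multiplies its probability by $\ell(a_0)$.
The restart multiplies the mass by the same number and sets the level to
one. Thus~(c) holds in this case too.
\end{proof}

\subsection{The gain of a race}

Step~1 does not change $\alpha_v$, because $D(1)=\gamma$. No other
operation increases the deficit of a layer, so $\alpha_v$ is
nondecreasing from its initial value zero. Let $\alpha_v(t)$ be its
value after round $t$, and let $\alpha_v^{\fin}$ be its final value. The
\emph{cost} of a restart or a deletion is the increase of $\alpha_v$
that it causes. Let $Z$ be the total of all these costs.

\begin{lemma}\label{lem:primal}
$\E[\ALG]\ge\sum_v\alpha_v^{\fin}+\sum_t\beta_t-Z$.
\end{lemma}

\begin{proof}
The weights at $v$ are nondecreasing. When $v$ wins round $t$, its value
therefore grows by the sum of the weight increments since its last win.
The increment $\omega$ of round $b$ is included exactly when $v$ lost
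all of its rounds in $[b,t)$. If the corresponding layer $(m,a)$ is
still in the list, Lemmas~\ref{lem:ranks} and~\ref{lem:layers} show that
its expected contribution is
\[
 \omega\Pr[E]\,\Pr[u_v\le a\text{ and $v$ wins }t]
 \ge m\bigl(a-\ell(a)\bigr).
\]
Deleted layers contribute a nonnegative amount. Let $\Delta_i,\Delta_j$
be the deficits just before the race. By \eqref{eq:budget}, the expected
gain of the round is at least
\[
 (\Delta_i-\beta_t)+(\Delta_j-\beta_t)+\beta_t .
\]
The first two terms are the increases of $\alpha_i$ and $\alpha_j$ in
Step~4. Sum over the rounds, and note that all other increases are
counted in $Z$.
\end{proof}

\subsection{Refunds}

For both endpoints $v$ of a round $t$,
\begin{equation}\label{eq:tight}
 \alpha_v(t)+\beta_t=\gamma w_{vt}.
\end{equation}
If $s$ has a successor and $h$ is its heir, put
$\delta_s=\alpha_h(s^+)-\alpha_h(s)$. Otherwise put $\delta_s=0$. The
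heir is not restarted in Step~2 of $s^+$, so it begins Step~3 with a
deficit $\Delta^*_h\ge\beta_s$. It ends that round with deficit
$\beta_{s^+}\le\gamma\Delta^*_h$, by Lemma~\ref{lem:race}. Hence
\begin{equation}\label{eq:progress}
 \delta_s=\Delta^*_h-\beta_{s^+}\ge\kappa\Delta^*_h\ge\kappa\beta_s,
 \qquad \delta_s+\beta_{s^+}\ge\beta_s .
\end{equation}
Define the \emph{refund} of round $s$ by summing along its chain of
successors:
\[
 \rho_s=\min\bigl\{\beta_s,\
   \delta_s+\delta_{s^+}+\delta_{s^{++}}+\cdots\bigr\}.
\]
A round without a successor has refund zero. For any other round, the
last inequality in \eqref{eq:progress} implies
\begin{equation}\label{eq:transfer}
 \rho_s\le\delta_s+\rho_{s^+}.
\end{equation}

\subsection{Charging restarts and deletions}

\begin{lemma}\label{lem:charge}
There are numbers $e_s\in[0,\rho_s]$ with $\sum_se_s=Z$ such that,
whenever $v$ is the second of $s$,
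\begin{equation}\label{eq:rise}
 e_s\le\alpha_v^{\fin}-\alpha_v(s).
\end{equation}
\end{lemma}

\begin{proof}
We charge each cost to one earlier round, and we let $e_s$ be the total
charged to $s$.

\smallskip\noindent
\emph{Costs in Step~2.}
A vertex that appears for the first time has only a layer of level one,
so its restart is free. Any other forced restart is made by the second
$v$ of some round $s$, in the next round of $v$. Charge it to $s$ and
call its cost $c_s$. Put $c_s=0$ if there is no such restart. Only the
layers present after round $s$ are affected, so \eqref{eq:progress}
gives
\begin{equation}\label{eq:cs}
 c_s\le\kappa\beta_s\le\delta_s
\end{equation}
whenever $s$ has a successor. Thus $c_s\le\rho_s$. This cost is an
increase of $\alpha_v$ after round $s$, so it also satisfies
\eqref{eq:rise}. The lemma is proved for rounds that receive no other
charge.

\smallskip\noindent
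\emph{Assigning the costs in Step~3.}
Consider an endpoint $v$ of a round $t$ that has exposed layers. Its
opponent is linked to a round $r$, and $r^+=t$. Step~3 performs one
operation on account of $v$. It either deletes the exposed layers of $v$
or, if $v=i$ and $R_i>\kappa\Delta^*_j$, restarts $j$. Let $d$ be the
cost of this operation. A restart of $j$ costs at most
$\kappa\Delta^*_j$, so
\begin{equation}\label{eq:d}
 d=R_j\quad\text{if }v=j,\qquad
 d\le\min\{R_i,\kappa\Delta^*_j\}\quad\text{if }v=i .
\end{equation}
Charge $d$ to the last round $s$ of $v$ in $T(r)$. The exposed layers of
$v$ are exactly those born no later than $s$.

The vertex $v$ is the second of $s$. Indeed, if $s=r$, the heir is its
opponent. If $s\ne r$, then $s^+$ lies in $T(r)$, and it does not contain
$v$ by the choice of $s$.

Round $s$ receives no other charge from a Step~3. Only its second can
charge it. After a deletion, $v$ has no layer born by round $s$. After a
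restart of $j$, the directed path from $s$ ends permanently at $r$. All
rounds on that path have already met their successors, so no endpoint is
linked to any of them again. Therefore $e_s=c_s+d$.

\smallskip\noindent
\emph{The bound $e_s\le\beta_s$.}
The layers of $v$ born by round $s$ had total deficit $\beta_s$ after
that round. The forced restart lowered this total by $c_s$, and it took
place before Step~3 of round $t$. Hence $d\le R_v\le\beta_s-c_s$.

\smallskip\noindent
\emph{The bound $e_s\le\rho_s$.}
We first show that $d\le\delta_r$. If $v=i$, the heir of $r$ is $j$, and
\eqref{eq:progress} and \eqref{eq:d} give
$\delta_r\ge\kappa\Delta^*_j\ge d$. If $v=j$, the heir of $r$ is $i$.
After the deletion we have $\beta_t\le\Delta^*_j-R_j$, so
\begin{equation}\label{eq:smaller}
 \delta_r=\Delta^*_i-\beta_t\ge(\Delta^*_i-\Delta^*_j)+R_j\ge d .
\end{equation}

If $s\ne r$, the chain of successors of $s$ passes through $r$. By
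\eqref{eq:cs}, the sum along this chain is at least
$\delta_s+\delta_r\ge c_s+d$. If $s=r$, then $t$ is a repeat, so $i$ is
the heir and $v=j$. The heir had the larger deficit before the forced
restart of $j$, which means that $\Delta^*_i\ge\Delta^*_j+c_s$. Now
\eqref{eq:smaller} gives $\delta_s\ge c_s+d$. In both cases, together
with $e_s\le\beta_s$, we obtain $e_s\le\rho_s$.

\smallskip\noindent
\emph{The bound \eqref{eq:rise}.}
If the operation is a deletion, then $c_s$ and $d$ are two separate
increases of $\alpha_v$ after round $s$. Otherwise $v=i$, and $i$ enters
the race with deficit $\Delta^*_i$. The race raises $\alpha_i$ by at
least $\kappa\Delta^*_i\ge\kappa\Delta^*_j\ge d$, in addition to the
earlier increase $c_s$.
\end{proof}

\subsection{Completion of the competitive analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define revised dual variables by
\[
 \widetilde\beta_t=\beta_t-\rho_t,\qquad
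 \widetilde\alpha_v=\max_{t}\bigl(\alpha_v(t)+\rho_t\bigr),
\]
where the maximum ranges over the rounds of $v$ and is zero if there are
none. These variables are nonnegative. By \eqref{eq:tight},
\begin{equation}\label{eq:dual}
 \widetilde\alpha_v+\widetilde\beta_t\ge\gamma w_{vt}
\end{equation}
for every record edge. A layer of initial mass $\omega$ has deficit at
most $\gamma^2\omega$ after its first race. At the end of the input we
therefore have $\Delta_v\le\gamma^2w_v$, where $w_v$ is now the largest
weight at $v$. Hence
$\widetilde\alpha_v\ge\alpha_v^{\fin}\ge\gamma\kappa w_v$, and
\eqref{eq:dual} also holds for every light edge.

It remains to bound the revised objective. Fix $v$, and let $s$ be the
last round that attains the maximum defining $\widetilde\alpha_v$. If
$s$ has no successor, then $\rho_s=0$ and
$\widetilde\alpha_v\le\alpha_v^{\fin}$. Suppose that $s$ has a
successor. If $v$ were its heir, \eqref{eq:transfer} would give
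$\alpha_v(s)+\rho_s\le\alpha_v(s^+)+\rho_{s^+}$, contrary to the choice
of $s$. So $v$ is the second of $s$, and \eqref{eq:rise} gives
\[
 \widetilde\alpha_v=\alpha_v(s)+\rho_s
 \le\alpha_v^{\fin}+(\rho_s-e_s).
\]
Each round has at most one second, and every difference $\rho_s-e_s$ is
nonnegative. Summing over the vertices and applying
Lemma~\ref{lem:primal}, we get
\[
 \sum_v\widetilde\alpha_v+\sum_t\widetilde\beta_t
 \le\sum_v\alpha_v^{\fin}+\sum_t\beta_t-\sum_te_t
 \le\E[\ALG].
\]
Summing \eqref{eq:dual} over the edges of $M$ completes the proof.
\end{proof}

\appendix

\section{Tightness of the Ratio}\label{sec:tight}

The following bound is known~\cite{BCH25}, and its tournament
construction goes back to~\cite{GHHNYZ21}. We include a proof to make
Corollary~\ref{cor:optimal} self-contained.

\begin{proposition}
No randomized online algorithm has a competitive ratio above $\gamma$ on
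unweighted two-choice inputs.
\end{proposition}

\begin{proof}
Start with $n=2^N$ offline vertices, all of them survivors. In each of
$N$ phases, pair the survivors uniformly at random and present one
arrival for each pair. After the phase, eliminate a uniformly random
member of each pair. Matching every arrival to its eliminated neighbor
shows that $\OPT=n-1$.

Fix an algorithm. Let $F_k$ be the number of unassigned vertices among
the $n_k=n/2^k$ survivors of phase $k$, and put $p_k=\E[F_k]/n_k$, so
that $p_0=1$. A pair of two unassigned vertices leaves at least one of
them unassigned, and that vertex survives with probability $1/2$. Hence
\[
 p_{k+1}\ge\frac12\,\E\left[\frac{F_k(F_k-1)}{n_k(n_k-1)}\right]
 \ge\frac12\Bigl(p_k^2-\frac1{n_k}\Bigr).
\]
For each fixed $k$, induction gives
$\liminf_{N\to\infty}p_k\ge2^{1-2^k}$.

By symmetry, the expected number of unassigned vertices eliminated in
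phase $k$ is also $n_kp_k$. These vertices never appear again, so
\[
 \frac{\E[\ALG]}n\le1-\sum_{k=1}^N2^{-k}p_k\le1-\kappa+o(1).
\]
The random input does not depend on the algorithm. Some fixed input in
its support therefore has ratio at most $\gamma+o(1)$.
\end{proof}

\end{document}
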